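\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\mis}{mis}
\newcommand{\eps}{\varepsilon}

\title[Odd Piles, Misplaced Chips and Outcomes]
{Odd Piles, Misplaced Chips and the Number of Outcomes of Labeled Toppling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place chips labeled $1,\dots,n$ at the origin of $\mathbb{Z}$, and repeatedly separate two chips that share a site, sending the smaller one left and the larger one right. Hopkins, McConville and Propp showed that the chips always end up sorted when $n$ is even. We determine how badly sorting can fail when $n$ is odd. Every outcome becomes increasing after deleting $O(\log n)$ chips, and some outcomes require $(1-o(1))\log_2 n$ deletions. We also show that the number of outcomes is $n^{\Theta(\log n)}$. The previous upper bound, a Genocchi number, grows factorially.
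\end{abstract}

\maketitle

\section{Introduction}

Chip-firing, or the abelian sandpile model, goes back to Dhar~\cite{dhar} and to Bj\"orner, Lov\'asz and Shor~\cite{bls}, and the case of the line to Anderson et al.~\cite{anderson}. Its basic feature is that the final configuration does not depend on the order of the moves. We refer to~\cite{klivans} for an account of the subject.

Hopkins, McConville and Propp~\cite{hmp} gave the chips labels. They proved that an even pile at the origin of $\mathbb{Z}$ is always sorted by toppling, and Klivans and Liscio~\cite{kl} found a second proof by analyzing the last moves of the process. An odd pile has many possible outcomes, and these are much less well understood. It was conjectured in~\cite{hmp} that a random outcome is sorted with probability tending to $1/3$, and that an outcome on $2m+1$ chips has at most $m$ inversions. The numbers of outcomes are listed in~\cite[A282901]{oeis} for up to nine chips.

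Ayyer, Hathcock and Tetali~\cite{aht} studied the permutations that satisfy the position bounds of~\cite[Lemma 12]{hmp}. They called these \emph{collapsed} and showed that they are counted by Genocchi numbers. Every outcome is collapsed, so this gives an upper bound of $n^{(1-o(1))n}$ on the number of outcomes, which is the best published bound that we know. A further necessary condition appears in~\cite{dotzel}, and the deterministic model with one extra chip is treated in~\cite{aht,ab}. The conjectured bound on inversions would still allow exponentially many outcomes.

In this work we show that odd piles are far closer to being sorted than these bounds suggest. However the moves are chosen, all but $O(\log n)$ chips end up in the right relative order. This is optimal up to the constant, because one can arrange for a chip to go wrong at each of about $\log_2 n$ scales near an end of the line. It follows from the two arguments that the number of outcomes is larger than every polynomial, but only quasi-polynomial. The two conjectures above are neither used nor addressed here.

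The paper is organized as follows. \cref{sec:model} describes the model and states the main results. In \cref{sec:slopes} we encode a configuration as a word and prove two static inequalities. \cref{sec:thin} contains the main estimate, which says that late in the process a large set of small chips cannot lie far to the right of a large set of large chips. In \cref{sec:passes} we trace inversions back through the last passes and prove the upper bounds. \cref{sec:lower} gives the construction for the lower bounds, and \cref{sec:conj} proposes the sharp constants.

\section{Toppling an odd pile}
\label{sec:model}

Throughout, $n=2m+1\geq 3$, and $\log$ is the natural logarithm. Chips $1,\dots,n$ start at the origin of $\mathbb{Z}$. A \emph{toppling} at a site $y$ picks any two chips $p<q$ at $y$ and moves $p$ to $y-1$ and $q$ to $y+1$. A \emph{run} is a sequence of topplings that continues until no site holds two chips. We use the following known facts.

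\begin{prop}[{\cite{anderson}; \cite[Lemmas 2, 4 and Proposition 3]{hmp}}]
\label{prop:basic}
\leavevmode
\begin{enumerate}
\item Every run is finite and ends with one chip on each of the sites $-m,\dots,m$.
\item Suppose that in a stable configuration the sites $y^-<y^+$ are empty and all sites between them are occupied. Add a chip at a site $y$ with $y^-<y<y^+$ and topple in any order until the configuration is stable. Then only sites strictly between $y^-$ and $y^+$ topple, the sites $y^-$ and $y^+$ become occupied, and $y^-+y^+-y$ becomes empty. No other site changes its number of chips.
\end{enumerate}
\end{prop}

Reflecting the line and replacing each chip $p$ by $n+1-p$ turns runs into runs. We refer to this as \emph{symmetry}.

\begin{defn}
The \emph{outcome} of a run is the permutation obtained by reading the final configuration from left to right. Let $\Omega_n$ be the set of outcomes. For $\pi\in S_n$, the number of \emph{misplaced chips} $\mis(\pi)$ is the least number of letters whose deletion leaves an increasing sequence.
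\end{defn}

Thus $\mis(\pi)$ is the Ulam distance from $\pi$ to the identity. \cref{tab:data} compares $|\Omega_n|$ with the number of collapsed permutations.

\begin{eg}
If chip $1$ is never toppled, the other $2m$ chips are sorted by \cite[Theorem 13]{hmp}. The outcome is $(2,3,\dots,m+1,1,m+2,\dots,n)$. It has $m$ inversions but only one misplaced chip.
\end{eg}

\begin{table}[htbp]
\begin{tabular}{c|cccc}
\hline
$n$ & 3 & 5 & 7 & 9\\
\hline
outcomes \cite{oeis} & 3 & 12 & 54 & 232\\
collapsed permutations \cite{aht} & 3 & 17 & 155 & 2073\\
\hline
\end{tabular}
\medskip
\caption{Outcomes and collapsed permutations for small odd $n$.}
\label{tab:data}
\end{table}

Our main results are the following. Asymptotic statements refer to odd $n\to\infty$.

\begin{thm}
\label{thm:mis}
There is an absolute constant $C$ such that
\[
(1-o(1))\log_2 n\;\leq\;\max_{\pi\in\Omega_n}\mis(\pi)\;\leq\; C\log n .
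\]
\end{thm}

\begin{thm}
\label{thm:count}
There is an absolute constant $C$ such that
\[
n^{(1-o(1))\log_2 n}\;\leq\;|\Omega_n|\;\leq\; n^{C\log n}.
\]
\end{thm}

Both upper bounds come from a local statement. An \emph{inversion} of $\pi$ is a pair of chips $p<q$ with $q$ to the left of $p$. Two inversions are \emph{disjoint} if they have no chip in common.

\begin{thm}
\label{thm:local}
There are absolute constants $C_0$ and $C_1$ with the following property. If $\pi\in\Omega_n$ and $H\geq C_0\log n$, then $\pi$ has at most $C_1$ pairwise disjoint inversions $p<q$ with $H\leq\min(p,n-p)<2H$.
\end{thm}

In particular, for fixed $\delta>0$, the chips with labels between $\delta n$ and $(1-\delta)n$ are sorted apart from a number of exceptions that does not grow with $n$.

\section{Slopes and cuts}
\label{sec:slopes}

In this section and the next two we fix a run. We keep the chips in a word $w_1\cdots w_n$ whose sites $x_1\leq\dots\leq x_n$ are weakly increasing, starting from any order. The chips at a toppling site form a \emph{block} $w_u\cdots w_v$. We rearrange the block so that the smaller toppled chip is $w_u$ and the larger one is $w_v$. The toppling then lowers $x_u$ by one and raises $x_v$ by one, and the sites remain weakly increasing. At the end the word is the outcome.

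A \emph{cut} is an integer $1\leq c\leq n-1$, which we think of as the gap after $w_c$. Define the \emph{slopes} and their partial sums by
\[
\sigma_l=x_l-(l-m-1),\qquad R(c)=\sigma_1+\dots+\sigma_c .
\]
The slopes sum to zero, and along a block they decrease in steps of one. A toppling lowers $R(c)$ by one for $u\leq c<v$. At every other cut it changes neither $R(c)$ nor the set $\{w_1,\dots,w_c\}$. So $R(c)$ decreases from $c(n-c)/2$ to $0$ during the run. We also put
\[
\rho(c)=\frac{R(c)}{n-c},\qquad \bar\rho(c)=\frac{R(c)}{c},\qquad \omega(c)=\max(\rho(c),\bar\rho(c)).
\]

\begin{lem}
\label{lem:concave}
The following hold at all times.
\begin{enumerate}
\item $\sigma_j\leq\sigma_i+1$ whenever $i<j$.
\item $\rho(c')\leq\rho(c)+(c-c')/(n-c')$ for cuts $c'<c$.
\item If $W=\lfloor\min(c,n-c)/2\rfloor$, then $|\sigma_l|\leq3\omega(c)+2$ for $c-W\leq l\leq c+W+1$.
\end{enumerate}
\end{lem}

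\begin{proof}
Initially the slopes are decreasing, so (1) holds. A toppling of the block $w_u\cdots w_v$ can only violate (1) for $i=u$ or $j=v$. Before the toppling $\sigma_u\geq\sigma_v+1$. Hence $\sigma_j\leq\sigma_v+1\leq\sigma_u$ for $j>v$, and $\sigma_v+1\leq\sigma_u\leq\sigma_i+1$ for $i<u$. These are the required inequalities for pairs with one index outside the block. Inside the block the slopes are strictly decreasing beforehand, which gives the rest.

Now $-\rho(c)$ is the mean of $\sigma_{c+1},\dots,\sigma_n$ and $\bar\rho(c)$ is the mean of $\sigma_1,\dots,\sigma_c$. So (1) gives
\begin{equation}
\label{eq:means}
\sigma_l\geq-\rho(c)-1\quad(l\leq c+1),\qquad \sigma_l\leq\bar\rho(c)+1\quad(l\geq c).
\end{equation}
Therefore $R(c')\leq R(c)+(c-c')(\rho(c)+1)$ for $c'\leq c$, which is (2). Taking $c'=c-W$ gives $\bar\rho(c-W)\leq3\omega(c)+1$. The upper bound in (3) follows from \eqref{eq:means} at the cut $c-W$, and the lower bound follows by symmetry.
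\end{proof}

As in the zero-one principle for sorting networks~\cite{knuth}, we look at one \emph{threshold} $1\leq k\leq n-1$ at a time. Chips $1,\dots,k$ are \emph{small}, and the other $h=n-k$ chips are \emph{large}. For a cut $c$, let $a$ be the number of small chips after the cut and $b$ the number of large chips before it. Then
\begin{equation}
\label{eq:cut}
c=k+b-a,\qquad n-c=h+a-b .
\end{equation}
The next lemma is a form of the position bounds in \cite[Corollary 11 and Lemma 12]{hmp}.

\begin{lem}
\label{lem:cap}
If $a\geq1$ then $b\leq h/2+2+\rho(c)$. If $b\geq1$ then $a\leq k/2+2+\bar\rho(c)$.
\end{lem}

\begin{proof}
For $0\leq i\leq k$, let $T_i$ be the sum of the sites of the $i$ rightmost small chips. We claim that $T_i\leq f(i):=i\lfloor k/2\rfloor-\binom i2$ at all times. This is true initially. A toppling raises $T_i$ by at most one, and only if the $i$'th and $(i+1)$'th small chips from the right are both at the toppling site. In that case $2T_i=T_{i-1}+T_{i+1}\leq2f(i)-1$ beforehand, so $T_i\leq f(i)-1$. This proves the claim.

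By \cref{lem:concave}(1), the mean of $\sigma_{c+1},\dots,\sigma_{c+a}$ is at least $-\rho(c)-1$. Hence
\[
f(a)\geq T_a\geq x_{c+1}+\dots+x_{c+a}\geq a(c-m-1)+\tbinom{a+1}2-a(\rho(c)+1).
\]
Dividing by $a$ and using $c+a=k+b$ gives the first inequality. The second follows by symmetry.
\end{proof}

\section{Late configurations are thin}
\label{sec:thin}

The \emph{bar} $j$ is the gap between the sites $j$ and $j+1$. Let $N_j$ be the number of chips at sites at most $j$. When $1\leq N_j\leq n-1$ we call $N_j$ the cut of the bar. This section is devoted to the following estimate, which says that if $b$ is close to the limit set by \cref{lem:cap}, then $a$ is bounded.

\begin{prop}
\label{prop:thin}
There are absolute constants $\eps\in(0,\frac1{100})$, $\mu\in\mathbb{N}$ and $C_0$ with the following property. Suppose that at some time the cut $c$ of a bar satisfies $R(c)\leq\min(c,n-c)$.
\begin{enumerate}
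\item If $h\geq C_0\log n$ and $b\geq(\frac12-\eps)h$, then $a\leq\mu$.
\item If $k\geq C_0\log n$ and $a\geq(\frac12-\eps)k$, then $b\leq\mu$.
\end{enumerate}
\end{prop}

We will show that a counterexample would have a predecessor with larger $a+b$, which in turn has such a predecessor, and so on forever. We first set up the quantities that increase as we go back in time.

Let $a_j$ be the number of small chips to the right of bar $j$, and $b_j$ the number of large chips to its left. Put $\theta_j=j+m+1-N_j$. Since $x_{N_j}\leq j<x_{N_j+1}$, we have
\begin{equation}
\label{eq:theta}
\sigma_{N_j}\leq\theta_j\leq\sigma_{N_j+1}.
\end{equation}
Define
\[
\alpha_j=a_j-\theta_j=b_j-j+k-m-1,\qquad \beta_j=b_j+\theta_j=a_j+j-k+m+1 .
\]
Then $\alpha_j+\beta_j=a_j+b_j$ and
\begin{equation}
\label{eq:diff}
\alpha_j-\beta_j=k-m-1-j-\theta_j .
\end{equation}
Note that $\alpha_j$ depends only on the large chips and $\beta_j$ only on the small ones. A toppling at $y$ has the following effect.
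\begin{itemize}
\item Two small chips: $\beta_{y-1}$ drops by one and $\beta_y$ rises by one. The old value of $\beta_{y-1}$ is at least the new value of $\beta_y$, since there were two small chips at $y$.
\item Two large chips: $\alpha_y$ drops by one and $\alpha_{y-1}$ rises by one. The old value of $\alpha_y$ is at least the new value of $\alpha_{y-1}$.
\item One chip of each kind: $\beta_{y-1}$ and $\alpha_y$ drop by one.
\end{itemize}

Let $r_j$ be the number of topplings at $j$ still to come. The sum $\sum_l(x_l-j)_+$ rises by one at each toppling at $j$ and is otherwise constant. Therefore
\[
r_j-R(N_j)=\sum_{l}(l-m-1-j)_+-\sum_{l>N_j}(l-m-1-j).
\]
After cancellation the right side has at most $|\theta_j|$ terms, each between $0$ and $|\theta_j|$. So
\begin{equation}
\label{eq:odometer}
R(N_j)\leq r_j\leq R(N_j)+\theta_j^2 .
\end{equation}

\begin{lem}
\label{lem:back}
Let $s\geq8$ be an integer. Suppose that at time $t_1$ a bar $i$ has cut $c$, with $\alpha_i=\alpha$, $\beta_i=\beta$ and $R(c)=R_1$. Assume that $2s^2<\min(c,n-c)$ and $R_1+18s^2<c(n-c)/2$. Assume also that $|\sigma_l|\leq s$ for all $|l-c|\leq2s^2$, at every time when $R(c)\leq R_1+18s^2$.

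Then there are an earlier time, at which $R(c)\leq R_1+18s^2$, and a bar $j$ with $c-2s^2\leq N_j\leq c+5s$ at that time, such that either
\[
\text{\rm(i)}\ \ \alpha_j\geq\alpha,\ \beta_j\geq\beta+1,\qquad\text{or}\qquad\text{\rm(ii)}\ \ \alpha_j\geq\alpha+s^2/2,\ \beta_j\geq\beta .
\]
\end{lem}

\begin{proof}
Call a time \emph{regular} if $R(c)\leq R_1+18s^2$. At a regular time, $w_{c-2s^2}$ lies at a site at most $i-s^2$ and $w_{c+2s^2}$ lies beyond $i+2s+1$. So \eqref{eq:theta} gives
\begin{equation}
\label{eq:window}
|\theta_j|\leq s\qquad\text{for }i-s^2\leq j\leq i+2s+1 .
\end{equation}

We undo the topplings one by one from time $t_1$, keeping two markers $J\leq J'$ that start at bar $i$. When we undo a toppling of two small chips at site $J$, we decrease $J$ by one. When we undo a toppling of two large chips at site $J'+1$, we increase $J'$ by one. By the rules above, we always have
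\[
\beta_J\geq\beta,\qquad\alpha_{J'}\geq\alpha .
\]
We stop as soon as some bar in $[J,J']$ satisfies (i), or $J=i-s^2$.

\emph{Counting topplings at $i$.} Put
\[
Q=\sum_{j=J}^{i-1}(\beta_j-\beta),\qquad Q'=\sum_{j=i}^{J'}(\alpha_j-\alpha).
\]
We claim that undoing a toppling never decreases $Q+(i-J)$, and increases it if two small chips were toppled at $i$. Indeed, undoing a toppling that involves a large chip lowers no $\beta_j$. Undoing a toppling of two small chips at $y$ leaves $Q$ unchanged if $J<y<i$, and raises it by one if $J<y=i$. If $y=J$, the marker moves and a nonnegative term is added, while one old term drops by one if $J<i$. The remaining sites do not matter.

In the same way, $Q'+(J'-i)$ never decreases, and it increases when we undo a toppling at $i$ that involves a large chip. So the number $T$ of topplings at $i$ that have been undone satisfies
\begin{equation}
\label{eq:T}
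T\leq Q+Q'+(J'-J).
\end{equation}

\emph{Bounding the sums.} Consider a regular time at which $J\geq i-s^2$, $J'\leq i+2s+1$ and no bar in $[J,J']$ satisfies (i). Then $\beta_{J'}\leq\beta$. Since $b_j$ is weakly increasing in $j$, \eqref{eq:window} gives $\beta_j\leq\beta+2s$ on $[J,J']$. By \eqref{eq:diff}, any $j\in[J,J']$ with $\beta_j\geq\beta$ has
\begin{equation}
\label{eq:alpha}
\alpha_j\geq\alpha_{J'}+(J'-j)-2s\geq\alpha+(J'-j)-2s .
\end{equation}
As (i) fails, only bars $j>J'-2s$ can have $\beta_j>\beta$. Hence $Q\leq4s^2$. Next, \eqref{eq:diff} compared with its value at bar $i$ and time $t_1$ gives
\[
\alpha_j-\alpha\leq(\beta_j-\beta)+2s-(j-i)\qquad(i\leq j\leq J').
\]
Taking $j=J'$ shows that $J'\leq i+2s$, and taking general $j$ shows that $Q'\leq4s(2s+1)$. So $T\leq14s^2$ by \eqref{eq:T}. Since $|N_i-c|\leq2s$, we get from \eqref{eq:odometer} that
\[
R(c)\leq R(N_i)+2s^2\leq r_i+2s^2\leq(R_1+s^2)+T+2s^2\leq R_1+17s^2 .
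\]

It follows that if we do not stop at this time, then the preceding time is again regular and has $J'\leq i+2s+1$. The start of the run is not regular, so by induction we stop at a regular time. If no bar satisfies (i) then, we have $J=i-s^2$, and $j=J$ satisfies (ii) by \eqref{eq:alpha}. The bounds on $N_j$ follow from \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of \cref{prop:thin}]
By symmetry it is enough to prove (1). Let $\kappa=5000$, $\mu=3\kappa$ and $\eps=1/(2000\kappa^2)$, and let $C_0$ be large in terms of these. Suppose that $a>\mu$.

A \emph{state} is a time together with a bar. We write $c,\alpha,\beta,\rho$ for its data and put
\[
E=h+\alpha,\qquad s=\lceil\kappa(1+\log(E/h))\rceil .
\]
Call the state \emph{good} if
\[
\alpha\geq\mu-5,\quad\beta\geq(\tfrac12-\eps)h-5,\quad n/4\leq c<n,\quad\rho\leq2+480\log(E/h).
\]
The given state has $\omega(c)\leq1$. So $|\theta|\leq5$ by \cref{lem:concave}(3), and $c\geq k/2+b-3$ by \cref{lem:cap} and \eqref{eq:cut}. Hence it is good, with $\rho\leq1$.

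Consider any good state. Since $\alpha+\beta\leq n$, we have $h\leq E\leq2n$. Using $(1+\log x)^2\leq2x$ for $x\geq1$, and $h\geq C_0\log n$, we obtain
\begin{equation}
\label{eq:sizes}
s\leq\eps h/10,\qquad s^2/E\leq8\kappa^2/h\leq10^{-3}.
\end{equation}
Also $\omega(c)\leq3\rho$, so $|\theta|\leq9\rho+2\leq s$. Therefore $b\geq0.45h$. Since $s\leq1+\kappa(1+\alpha/h)$, we also have $a\geq\alpha-s\geq1$. Now \cref{lem:cap} gives $b\leq h/2+s$ and $a\leq k/2+s$, and with \eqref{eq:cut} we find
\begin{equation}
\label{eq:good}
\beta\leq h/2+2s,\qquad c\geq n/3,\qquad n-c\geq E/3 .
\end{equation}

If $R(c)$ exceeds its present value by at most $18s^2$, then $\rho(c)$ exceeds its present value by at most one. \cref{lem:concave}(3) then bounds the slopes within $2s^2$ of $c$ by $9(\rho+1)+2\leq s$. The other hypotheses of \cref{lem:back} follow from \eqref{eq:sizes} and \eqref{eq:good}. So we obtain an earlier state, with cut $c'$ satisfying $n/4\leq c'<n$.

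We estimate its value $\rho'$. Going back in time adds at most $18s^2/(n-c)$ to $\rho(c)$. If $c'<c$, changing the cut adds at most $2s^2/(n-c)$, by \cref{lem:concave}(2). If $c'>c$, then $R(c')\leq R(c)+5s^2$ and $\rho(c)\leq s$, so changing the cut adds at most $10s^2/(n-c-5s)$. In both cases
\[
\rho'-\rho\leq\frac{40s^2}{n-c}\leq\frac{120s^2}{E}.
\]

Now iterate, starting from the given state. Neither $\alpha$ nor $\beta$ ever decreases. A step of type (ii) replaces $E$ by some $E'\geq E+s^2/2$, so it raises $\rho$ by at most $480\log(E'/E)$. A step of type (i) raises $\rho$ by at most $960\kappa^2/h$, by \eqref{eq:sizes}. Such a step raises $\beta$, so by \eqref{eq:good} at most $2\eps h$ of them can be taken from good states. Together they raise $\rho$ by at most $1920\kappa^2\eps<1$. Hence every state produced is good, and the iteration never ends. This is impossible, because each step raises $\alpha+\beta$, which is at most $n$.
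\end{proof}

\section{The last passes and the upper bounds}
\label{sec:passes}

The last topplings of a run arrange themselves into passes of bubble sort. This is the analogue for odd piles of the grid of final moves found by Klivans and Liscio~\cite{kl} for even piles, and of the passes used in~\cite{aht}. The difference is that each pass may end with a toppling of a block of three, at which one chip stays put.

Let $I(c,\ell)$ be the set $\{w_1,\dots,w_c\}$ at the times when $R(c)=\ell$. We call $\ell$ the \emph{level} of the pair $(c,\ell)$, and we call the pair \emph{inner} if $\ell+2\leq\min(c,n-c)$. For an inner pair, let $\tau(c,\ell)$ be the toppling that lowers $R(c)$ from $\ell+1$ to $\ell$.

\begin{lem}
\label{lem:levels}
Fix $\ell$, and let $c$ range over the cuts for which $(c,\ell)$ is inner.
\begin{enumerate}
\item The block of $\tau(c,\ell)$ has slopes $(1,0)$, $(0,-1)$ or $(1,0,-1)$. We call the toppling \emph{rightward}, \emph{leftward} or a \emph{triple} respectively.
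\item At most one of these topplings is a triple. If there is one, it is the last of them. The topplings at cuts to its left are then rightward, and those at cuts to its right are leftward.
\item The sets $I(c,\ell)$ increase with $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_u\cdots w_v$ be the block. Just before the toppling, $R(c)<\min(c,n-c)$. If $\sigma_c\geq2$, then \cref{lem:concave}(1) gives $R(c)>c$. Symmetrically $\sigma_{c+1}\geq-1$, so $\sigma_c\in\{0,1\}$. If $\sigma_u\geq2$, then all slopes before $\sigma_u$ are positive, and $\sigma_u,\dots,\sigma_c$ ends in $2,1$ or in $2,1,0$. This gives $R(c)\geq c$, a contradiction. So $\sigma_u\leq1$, and symmetrically $\sigma_v\geq-1$. This proves (1).

Just before a triple, the slopes to the left of its block are nonnegative and those to the right are nonpositive. So $R$ equals $\ell+1$ at its two cuts and is at most $\ell$ elsewhere. Hence the triple is last, and unique. A rightward toppling at a cut $c$ to its right would occur at a time when $R(c-1)=\ell$, while $R>\ell$ at the cuts of the triple. There would then be a negative slope before $\sigma_c=1$, contrary to \cref{lem:concave}(1). The other side is symmetric, and (2) follows.

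For (3), part (1) shows that $R(c)=R(c+1)=\ell$ just after the later of $\tau(c,\ell)$ and $\tau(c+1,\ell)$. Both sets are then prefixes of the same word.
\end{proof}

Fix a threshold. For a pair $(c,\ell)$, let $A$ be the set of small chips outside $I(c,\ell)$ and $B$ the set of large chips in it, so that $a=|A|$ and $b=|B|$. We now \emph{trace} a pair backwards. Suppose that $(c,\ell)$ is inner and that $A$ and $B$ are nonempty. Let $z<z'$ be the chips toppled by $\tau(c,\ell)$. One \emph{step} moves to one of the two cuts bounding the block, at the level that this cut had at the time of the toppling.

If $\tau(c,\ell)$ is rightward, the step is as follows.
\begin{itemize}
\item If $z'$ is large, go to $(c+1,\ell+1)$. Then $B$ gains $z'$.
\item If $z'$ is small, go to $(c-1,\ell)$. Then $A$ gains $z$.
\end{itemize}
If $\tau(c,\ell)$ is a triple and $c$ is its left cut, let $y$ be the chip of the block that is not toppled. We call $y$ the \emph{idle} chip of level $\ell$.
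\begin{itemize}
\item If $z$ is small, go to $(c-1,\ell)$. Then $A$ gains $z$.
\item If $z$ and $y$ are large, go to $(c+2,\ell)$. Then $B$ gains $y$ and $z'$.
\item If $z$ is large, $y$ is small and $A\neq\{y\}$, go to $(c+2,\ell)$. Then $A$ loses $y$ and $B$ gains $z'$. This is an \emph{exchange}.
\item If $z$ is large and $A=\{y\}$, go to $(c-1,\ell)$. Then $B$ loses $z$. This is a \emph{hold}.
\end{itemize}
The steps for a leftward toppling, and for the right cut of a triple, are the symmetric ones.

We keep stepping until the pair is not inner or one of the sets is empty. Each step uses an earlier toppling than the one before. Every pair $(c',\ell')$ reached by a step satisfies $\ell'\leq\min(c',n-c')$. Moreover, since $c'$ bounds a block, it is the cut of a bar at a time when $R(c')=\ell'$. The steps taken from pairs of one level form a \emph{round}, which is \emph{complete} if it reaches the next level.

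\begin{lem}
\label{lem:round}
\leavevmode
\begin{enumerate}
\item A complete round without a hold retains all chips of $A$ and $B$, and increases $a+b$.
\item A complete round with a hold decreases neither $a$ nor $b$, and retains the idle chip in its set.
\item An incomplete round without a hold does not decrease $a+b$, and decreases each of $a$ and $b$ by at most one.
\end{enumerate}
\end{lem}

\begin{proof}
By \cref{lem:levels}(2), only the first step of a round can use a triple. All steps other than exchanges and holds only add chips. This proves (3), and it proves (1) for rounds without an exchange. By symmetry we may assume from now on that the round starts at the left cut $c$ of a triple.

After an exchange we are at $(c+2,\ell)$, and the remaining topplings of the round are leftward. The smaller chip toppled by $\tau(c+2,\ell)$ is one of the three chips of the triple. If it is small, then it is $y$, and the next step returns $y$ to $A$ and completes the round. Otherwise both chips toppled by $\tau(c+2,\ell)$ are large, and we move to $(c+3,\ell)$. The smaller chip toppled by $\tau(c+3,\ell)$ is one of those two, so it is large as well. This repeats until we leave the inner pairs, and the round is not completed. So (1) holds.

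After a hold the remaining topplings of the round are rightward. The corresponding steps remove nothing, and the one that completes the round adds a chip to $B$. This proves (2).
\end{proof}

\begin{cor}
\label{cor:thin}
Suppose that $\min(k,h)\geq C_0\log n$, and let $(c,\ell)$ be inner with $\ell\leq\eps\min(k,h)$. Then $\min(a,b)\leq\mu+1$.
\end{cor}

\begin{proof}
Suppose that $a,b\geq\mu+2$, and trace the pair. By \cref{lem:round} no hold ever occurs, and the trace ends at a pair $(c',\ell')$ that is not inner. Its counts satisfy $a',b'>\mu$ and $a'+b'-\ell'\geq a+b-\ell\geq1-\ell$. Also $\ell'\leq\min(c',n-c')\leq\ell'+1$. By symmetry assume that the minimum is $n-c'$. Then
\[
h+a'-b'=n-c'\leq\ell'+1\leq a'+b'+\ell ,
\]
so $b'\geq(h-\ell)/2\geq(\frac12-\eps)h$. This contradicts \cref{prop:thin}(1).
\end{proof}

We can now prove the upper bounds. The point is that each level has only one idle chip, so most inversions must grow as we trace them back.

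\begin{proof}[Proof of \cref{thm:local}]
Take a family of pairwise disjoint inversions as in the statement, and let $L=\lfloor\eps H/2\rfloor$. By enlarging $C_0$ we may assume that $L\geq12(\mu+1)$. For each inversion $p<q$, use the threshold $k=p$ and trace the pair $(c,0)$, where $c$ is the position of $q$ in $\pi$. Initially $p\in A$ and $q\in B$.

Any pair of the trace with $A$ and $B$ nonempty has $\omega\leq1$. So its cut satisfies $\min(c,n-c)\geq H/2-2$, by \cref{lem:cap} and \eqref{eq:cut}. The trace therefore remains inner up to level $L$, unless a set becomes empty. This needs a hold with $a=b=1$, which can only happen in the first round.

Until the first hold we have $p\in A$ and $q\in B$. If the first hold has $A=\{y\}$, then $y=p$. If the trace survives it, then every later round starts with $b\geq2$ and $p\in A$. So $p$ is the idle chip at every hold of the trace. Symmetrically, if the first hold has $B=\{y\}$, then $q$ is the idle chip at every hold. Since the inversions are disjoint, each level is a hold for at most one of them.

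Discard the inversions with a hold in the first $\mu+2$ rounds, and those with at least $L/2$ holds in the first $L$ rounds. At most $\mu+4$ are discarded. Each of the others reaches a pair $(c,L)$ with $a+b\geq L/2$. By \cref{cor:thin}, this pair has $a\leq\mu+1$ or $b\leq\mu+1$.

Consider the inversions of the first kind. None of them had a hold with $B=\{q\}$. Otherwise $b=1$ would hold at the start of each earlier round, and each of the first $\mu+2$ rounds would have increased $a$. So $p$ is still in $A$, that is,
\[
p\notin I(c,L),\qquad c=p+b-a\geq p+L/3 .
\]
Suppose that $t$ of these inversions have their chips $p$ in an interval of length $L/6$. Let $k$ be the largest of these $t$ chips, and let $c^*=k+\lfloor L/6\rfloor$. By \cref{lem:levels}(3), all $t$ chips lie outside $I(c^*,L)$. For the threshold $k$, the inner pair $(c^*,L)$ then has $b\geq a\geq t$. Hence $t\leq\mu+1$ by \cref{cor:thin}.

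For the inversions of the second kind, the same argument gives $q\in I(c,L)$ with $c\leq p-L/3$. Taking $k$ to be the least $p$ in the interval and $c^*=k-\lfloor L/6\rfloor$, we again get $t\leq\mu+1$. The possible values of $p$ are covered by $O(1/\eps)$ intervals of length $L/6$, so the family has $O(\mu/\eps)$ members.
\end{proof}

\begin{proof}[Proof of the upper bounds in \cref{thm:mis,thm:count}]
Let $\pi\in\Omega_n$, and take a maximal family of pairwise disjoint inversions $p<q$. At most $2C_0\log n$ of them have $\min(p,n-p)<C_0\log n$. By \cref{thm:local}, applied on dyadic ranges, there are $O(\log n)$ others. Deleting all chips of the family leaves no inversion. So $\mis(\pi)\leq r$ for an integer $r=O(\log n)$ that does not depend on $\pi$.

A permutation with $\mis(\pi)\leq r$ is determined by $r$ letters and their positions. Hence $|\Omega_n|\leq n^{2r}$.
\end{proof}

\section{Outcomes with many misplaced chips}
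\label{sec:lower}

The \emph{home} of a chip $p$ is the site $p-m-1$ that it occupies in the sorted outcome. We will park a few chips near the right end of the line and release them at the very end, innermost first. Each of them is then caught by an empty site before it gets home.

\begin{prop}
\label{prop:park}
Let $d\geq2$, and let $h_1,\dots,h_d$ and $e_1,\dots,e_d$ be positive integers such that
\[
h_{i+1}\geq h_i+2,\qquad h_d\leq m/2,\qquad e_i\geq h_i/2+2d,\qquad e_1+\dots+e_d\leq m/2 .
\]
Put $p_i=n-h_i$ and $g_i=m-(e_1+\dots+e_i)+\binom{i-1}2$. Then there is a run such that, for every $i$, chip $p_i$ ends at a site at least $g_i$, and the chip that ends at $g_i$ is at most $p_i$.
\end{prop}

\begin{proof}
At each stage some chips are \emph{active}, some are \emph{parked}, and the rest wait at the origin. To \emph{activate} a chip is to make it active and then topple active chips until no two of them share a site.

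Call a set of sites a \emph{near-interval} if it is an interval $[x^-,x^+]$ with at most one interior site missing. A near-interval is determined by its size and its sum. By \cref{prop:basic}(2), if the active chips occupy a near-interval and we activate a chip at a site of $[x^-,x^+]$, then they again occupy a near-interval.

\emph{Parking.} We activate the chips in increasing order, except that $p_i$ will be parked at $y_i=m-e_i$. The sites of the active chips sum to zero before the first parking. Afterwards there are at least $m$ active chips and their mean site lies in $[-d,0]$. The hypotheses give $d^2\leq m/4$, so the origin always lies in $[x^-,x^+]$.

Suppose that all chips up to $p_i-2$ are active or parked. Since the sum of the active sites is at most zero, $x^-+x^+\leq1$. If an interior site $g\geq0$ is missing, activate $p_i-1$ as well. This fills the hole if $g=0$, and otherwise moves it to $x^--1+g<0$. So now no nonnegative interior site is missing. There are $N\geq p_i-2-d$ active chips, and hence
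\[
x^+\geq(N-1)/2-d\geq m-h_i/2-2d\geq y_i .
\]
Thus each of the sites $0,\dots,y_i-1$ holds an active chip, which is smaller than $p_i$. Topple $p_i$ with each of these in turn, and park it at $y_i$. The effect on the active sites is to remove a chip from $y_i-1$ and add one at $-1$. By \cref{prop:basic}(2), stabilizing the active chips again gives a near-interval.

Continue until every chip is active or parked. The $n-d$ active chips then occupy a near-interval with sum $-(y_1+\dots+y_d)$. Comparing sizes and sums, it is $[-m,m-d+1]\setminus\{g_d\}$.

\emph{Releasing.} We activate $p_d,p_{d-1},\dots,p_1$ in this order. Suppose that, just before $p_i$ is activated, the active chips occupy $[-m,m-i+1]\setminus\{g_i\}$. If $i\geq2$, then $g_i<y_i\leq m-i+1$. We first topple at $y_i,y_i-1,\dots,g_i+1$, which carries a chip at most $p_i$ to $g_i$, and then finish stabilizing. By \cref{prop:basic}(2), only sites to the right of $g_i$ topple, and the active chips now occupy $[-m,m-i+2]$ without the site
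\[
g_i+(m-i+2)-y_i=g_{i-1}.
\]
Finally $g_1=y_1$, so $p_1$ fills the last hole.

Since $g_d<\dots<g_1$, no site at most $g_i$ topples once $p_i$ has been released. So the chip that arrives at $g_i$ stays there, and $p_i$ never moves to the left of $g_i$.
\end{proof}

\begin{proof}[Proof of the lower bounds in \cref{thm:mis,thm:count}]
Fix $\gamma>2$, and choose $\eta\in(0,1)$ with
\[
\left(\tfrac12+2\eta\right)\frac{\gamma}{\gamma-1}\leq1-\eta .
\]
Let $t_i=\gamma^i\log^2n$, and let $d$ be maximal with $t_d\leq m/4$. Then $d=\log_\gamma n-O(\log\log n)$. Choose arbitrary integers
\[
h_i\in[t_i,(1+\eta)t_i],\qquad e_i\in\left[(\tfrac12+\eta)t_i,(\tfrac12+2\eta)t_i\right]\qquad(1\leq i\leq d).
\]
Then $e_1+\dots+e_i\leq(1-\eta)t_i$, and for large $n$ all hypotheses of \cref{prop:park} hold. Let $\pi$ be the resulting outcome. The home of $p_i$ is $m-h_i$, which is at most $g_i-\eta t_i$. So both $p_i$ and the chip at $g_i$ end at least $\eta\log^2n$ sites to the right of their homes.

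A chip in a longest increasing subsequence belongs to at most $\mis(\pi)$ inversions, so it ends within $\mis(\pi)$ sites of its home. By the upper bound in \cref{thm:mis}, we have $\mis(\pi)\leq r=O(\log n)$. So for large $n$ the chips just described all lie outside any longest increasing subsequence. In particular $\mis(\pi)\geq d$.

Moreover, given $\pi$, there are at most $r$ possibilities for each $p_i$ and for each $g_i$, and these determine all $h_i$ and $e_i$. Hence
\[
|\Omega_n|\geq r^{-2d}\prod_{i=1}^d(\eta t_i-1)^2\geq r^{-2d}\gamma^{d^2}.
\]
This gives $\log_2|\Omega_n|\geq(\log_2n)^2/\log_2\gamma-O(\log n\log\log n)$. Since $\gamma>2$ was arbitrary, both lower bounds follow.
\end{proof}

\section{Sharp constants}
\label{sec:conj}

The constants in our upper bounds are very large, and we have not been able to match the lower bounds. In the construction, $p_i$ stays away from home only if $h_i$ exceeds roughly $e_1+\dots+e_i$, and $e_j\geq h_j/2$. This forces each $h_i$ to exceed roughly the sum of the earlier ones, which is where the base $2$ comes from. We expect that no run does better.

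\begin{conj}
As $n\to\infty$ through odd values,
\[
\max_{\pi\in\Omega_n}\mis(\pi)\sim\log_2n\qquad\text{and}\qquad\log_2|\Omega_n|\sim(\log_2n)^2 .
\]
\end{conj}

\end{document}
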